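\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\dff}{\scshape}
\newcommand{\hhh}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator*{\res}{Res}

\title{A note on the limits of Borromean and $k$-wise independent
correlations in quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A correlated state of $N\ge3$ parties whose proper marginals are all
product is known to be mixed. Here its least possible rank is found: it is
$2^{N-2}$ for even $N$, $3$ for $N=3$, and $2^{N-1}$ for odd $N\ge5$. A pure
state of $N$ qubits is shown to be product as soon as its marginals on about
$N/3$ qubits are. Finally, for every mixed state $\sigma$, the largest $k$
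for which a pure $N$-party state can have all its $k$-party marginals equal
to $\sigma^{\otimes k}$ is determined up to a universal constant factor.
\end{abstract}

Toss $N-1$ fair coins and append their parity. Any $N-1$ of the resulting
bits are independent, although the whole string is not. Correlations of this
kind are called {\dff Borromean}. Zapatrin \cite{zapatrin} asked whether a
pure quantum state can carry them and proved that it cannot: if all the
$(N-1)$-party marginals of a pure state are product, the state is product.
(One needs $N\ge3$, as a Bell pair shows. This is assumed throughout.)

The theorem leaves two quantitative questions. How far from pure must a
correlated Borromean state be? And if the state is pure and entangled, how
large can the groups of independent parties be? Questions of this type have
been studied mainly for {\dff $k$-uniform} states, whose $k$-party marginals
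are maximally mixed \cite{shadow,goyeneche,feng,klobus}, and lately for
states close to these \cite{guo,approx}. Independence is a weaker
requirement, since the one-party spectra may be arbitrary. In this note the
first question is answered exactly in terms of rank (Statement~1). For the
second, the shadow bound for $k$-uniform states is extended to unequal
eigenvalues (Statement~2), and upper and lower bounds of the same order are
obtained for every spectrum (Statement~3).

\medskip

Let $\rho$ be a density matrix on $\hhh_1\otimes\cdots\otimes\hhh_N$, where
the dimensions are finite and may differ. Its marginal on a set $A$ of
parties is $\rho_A$, and its marginal on party $i$ is $\sigma_i$. Call
$\rho$ {\dff $k$-independent} if
\begin{equation}\label{edef}
\rho_A=\bigotimes_{i\in A}\sigma_i\qquad\mbox{whenever }|A|\le k .
\end{equation}
It is {\dff Borromean} if it is $(N-1)$-independent, and {\dff correlated}
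if $\rho\ne\bigotimes_i\sigma_i$. Since $\rho$ is supported on the tensor
product of the supports of the $\sigma_i$, each $\hhh_i$ may be replaced by
the support of $\sigma_i$. Its dimension is then $d_i=\rk\sigma_i$. The von
Neumann entropy $S$ is taken with natural logarithms.

An $((N,R,2))_d$ {\dff code} is the range of an isometry
$U:\mathbb{C}^R\to(\mathbb{C}^d)^{\otimes N}$ such that $U^\dagger BU$ is a
multiple of the identity for every operator $B$ acting on one party. The
result of \cite{zapatrin} says that a correlated Borromean state has rank at
least $2$. The optimal bound is as follows.

\paragraph{Statement 1.}
{\em
The least rank of a correlated Borromean state of $N$ parties, over all
local dimensions and spectra, is
\[
\begin{cases}
2^{N-2}&\mbox{if $N$ is even},\\
3&\mbox{if $N=3$},\\
2^{N-1}&\mbox{if $N\ge5$ is odd}.
\end{cases}
\]
In the first two cases the states of least rank are exactly the normalised
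projectors onto $((N,2^{N-2},2))_2$ codes and $((3,3,2))_3$ codes,
respectively.
}

\medskip

States with these ranks are known. They are listed by K{\l}obus et al.\
\cite{klobus}, who sought $k$-uniform states of the highest purity and
checked optimality numerically for small $N$. For three qubits with
maximally mixed marginals the lower bound $4$ is contained in
\cite{shravan}. The main point here is the lower bound for odd $N$ with
arbitrary marginals, where counting dimensions loses a factor of two.

\medskip

{\itshape Proof.} For odd $N$ the classical parity state has rank $2^{N-1}$.
For even $N$ take $2^{-N}(I+X^{\otimes N})(I+Z^{\otimes N})$, with $X,Z$ the
Pauli matrices; it has rank $2^{N-2}$. For $N=3$ take the equal mixture of
the three vectors $3^{-1/2}\sum_{j\in\mathbb{Z}_3}\ket{j,j+s,j+2s}$,
$s\in\mathbb{Z}_3$. In each example all the proper marginals are maximally
mixed and the state itself is not.

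Now let $\rho$ be correlated and Borromean, of rank $R$. Every $d_i$ is at
least $2$, because a pure $\sigma_i$ would give
$\rho=\sigma_i\otimes\tr_i\rho$, a product state. Put $D=\prod_id_i$ and
$d=\min_id_i$. Write $\rho=VV^\dagger$, where $V$ has $R$ columns. For a
fixed party $i$ expand $V=\sum_{a=1}^{d_i}\ket{a}_i\otimes V_a$. Then
\begin{equation}\label{eblocks}
\sum_{a=1}^{d_i}V_aV_a^\dagger=\bigotimes_{j\ne i}\sigma_j .
\end{equation}
Comparing ranks gives $d_iR\ge D/d_i$, so
\begin{equation}\label{ecount}
R\ge D/d^2\ge d^{N-2}.
\end{equation}
This proves the bound for even $N$.

Let $N$ be odd and suppose that $R<2^{N-1}$. If $d\ge3$, then \eqref{ecount}
leaves only $N=3$, $R=3$, $d_1=d_2=d_3=3$. If $d=2$, it gives $D<2^{N+1}$,
so at most one $d_i$ exceeds $2$. It is therefore enough to show that
\begin{equation}\label{eclaim}
N\mbox{ odd},\quad d_1=\cdots=d_{N-1}=2
\qquad\Longrightarrow\qquad R\ge2^{N-1}.
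\end{equation}

For this I use the universal state inversion \cite{rungta,eltschka}. On one
party let $J(T)=(\tr T)I-T$. We have
\[
J(T)=\sum_{a<b}A_{ab}\,T^{\mathsf T}A_{ab}^\dagger,\qquad
A_{ab}=\ket{a}\bra{b}-\ket{b}\bra{a}.
\]
Hence $J^{\otimes N}$ is the full transposition followed by a completely
positive map, and $J^{\otimes N}(\rho)\ge0$. Put
$\Delta=\rho-\bigotimes_i\sigma_i$. The Borromean property says that
$\tr_i\Delta=0$ for every $i$, so applying $J$ to any one party changes the
sign of $\Delta$. As $N$ is odd,
$J^{\otimes N}(\rho)=\bigotimes_i(I-\sigma_i)-\Delta$. Thus
\[
\rho\le G:=\bigotimes_i\sigma_i+\bigotimes_i(I-\sigma_i).
\]
The operator $G$ is invertible, and $G^{-1/2}\rho\,G^{-1/2}\le I$ has rank
$R$. Therefore
\begin{equation}\label{etrace}
R\ge\tr(G^{-1}\rho).
\end{equation}

Evaluate this trace in a product eigenbasis $\ket{x,c}$ of the $\sigma_i$,
where $x\in\{0,1\}^{N-1}$ and $1\le c\le d_N$. Let $p_x$ be the eigenvalues
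of $\sigma_1\otimes\cdots\otimes\sigma_{N-1}$ and $\lambda_c$ those of
$\sigma_N$. Write $\bar x$ for the bitwise complement of $x$, and $T(x,c)$
for the diagonal entries of an operator $T$. The operator $G$ is diagonal,
with
\[
G(x,c)=p_x\lambda_c+p_{\bar x}(1-\lambda_c).
\]
Flipping one bit of $x$ changes the sign of $\Delta(x,c)$. Since $N-1$ is
even, $\Delta(\bar x,c)=\Delta(x,c)$.

Fix a pair $\{x,\bar x\}$, labelled so that $p_x=(1+\tau)p_{\bar x}$ with
$\tau\ge0$. The numbers $u_c=\rho(\bar x,c)/p_{\bar x}$ are nonnegative and
sum to $1$, and
\begin{align*}
\rho(x,c)&=p_{\bar x}(u_c+\tau\lambda_c),&
G(x,c)&=p_{\bar x}(1+\tau\lambda_c),\\
\rho(\bar x,c)&=p_{\bar x}u_c,&
G(\bar x,c)&=p_{\bar x}\bigl(1+\tau(1-\lambda_c)\bigr).
\end{align*}
With $\varphi(s)=\tau s/(1+\tau s)$, the contribution of the pair to
\eqref{etrace} is
\begin{align*}
&\sum_c\varphi(\lambda_c)
+\sum_cu_c\bigl(2-\varphi(\lambda_c)-\varphi(1-\lambda_c)\bigr)\\
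&\qquad=2+\sum_cu_c\Bigl(\sum_{c'\ne c}\varphi(\lambda_{c'})
-\varphi\Bigl(\sum_{c'\ne c}\lambda_{c'}\Bigr)\Bigr).
\end{align*}
The function $\varphi$ is concave on $s\ge0$ and vanishes at $0$, hence is
subadditive. So each of the $2^{N-2}$ pairs contributes at least $2$, which
proves \eqref{eclaim}.

It remains to identify the states of least rank for even $N$ and for $N=3$.
By the above, they have all $d_i=d$ and $R=d^{N-2}$, with $d=2$ and $d=3$
respectively. First consider any $((N,d^{N-2},2))_d$ code, and define states
$\omega_i$ by $U^\dagger BU=\tr(\omega_iB)I$ for $B$ acting on party $i$.
Such codes are known to be nondegenerate \cite{nonbinary}; here is the
standard entropy argument. The pure state
$\Phi=R^{-1/2}\sum_eU\ket{e}\otimes\ket{e}$ has the marginal
$\omega_i\otimes I/R$ on party $i$ and the added system. Hence
\[
\ln R+S(\omega_i)=S\bigl(\Phi_{\{1,\ldots,N\}\setminus\{i\}}\bigr)
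\le\sum_{j\ne i}S(\omega_j).
\]
Summing over $i$ gives $\sum_jS(\omega_j)\ge N\ln d$. So all $\omega_j=I/d$,
and the middle term equals $(N-1)\ln d$. Thus $UU^\dagger/R$ has maximally
mixed proper marginals, and it is correlated because $R<d^N$.

Conversely, let $\rho=VV^\dagger$ be Borromean with all $d_i=d$ and
$R=d^{N-2}$. Fix $i$ and put
$W_a=(\bigotimes_{j\ne i}\sigma_j)^{-1/2}V_a$. The block row
$(W_1,\ldots,W_d)$ is a square matrix, and it is unitary by \eqref{eblocks}.
So $W_a^\dagger W_b=\delta_{ab}I$. For
$W=(\bigotimes_j\sigma_j)^{-1/2}V=\sum_a\sigma_i^{-1/2}\ket{a}\otimes W_a$
this gives
\[
W^\dagger BW=\tr(\sigma_i^{-1}B)\,I\qquad\mbox{for $B$ acting on party }i.
\]
Since $i$ was arbitrary, $W$ is a multiple of the isometry of a code with
$\omega_i$ proportional to $\sigma_i^{-1}$. By the previous paragraph all
$\sigma_i=I/d$. Then $V$ is proportional to $W$, and $\rho$ is the
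normalised projector onto that code. \qed

\bigskip

I now return to pure states. Subadditivity already shows that a
$k$-independent pure state with $N/2<k\le N$ is product. Indeed, for $|A|=k$,
\[
\sum_{i\in A}S(\sigma_i)=S(\rho_A)=S(\rho_{A^c})\le\sum_{i\notin A}S(\sigma_i),
\]
and averaging over $A$ forces all the entropies to vanish. For qubits a
considerably smaller $k$ suffices.

\paragraph{Statement 2.}
{\em
Let $\ket{\Psi}$ be a $k$-independent pure state of $N$ parties.
\begin{itemize}
\item[\rm(a)] Suppose that $1-\tr\sigma_i^2\le L$ for all $i$, where
$0<L\le\frac12$. If $k$ is even and $k>(N+1)L/(1+L)$, then $\ket{\Psi}$ is
product.
\item[\rm(b)] If the parties are qubits and
\[
k\ge
\begin{cases}
2\lfloor N/6\rfloor+2&\mbox{for }N\not\equiv5\pmod 6,\\
2\lfloor N/6\rfloor+3&\mbox{for }N\equiv5\pmod 6,
\end{cases}
\]
then $\ket{\Psi}$ is product. This threshold is the best possible for
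$3\le N\le22$ and for $28\le N\le34$.
\end{itemize}
}

Rains \cite[Theorem 14]{shadow} excluded $k$-uniform qubit states for the
same values of $k$ as in (b). The proof below follows his method of
extracting one coefficient of the shadow enumerator by Lagrange inversion
\cite{selfdual}, and it uses the description of that enumerator by swap
tests \cite{shi,miller}. The additional work is to control the sign of the
coefficient for all one-party purities at once.

\medskip

{\itshape Proof.} On $\ket{\Psi}\otimes\ket{\Psi}$ measure the commuting
operators $F_i$ that exchange the two copies of party $i$. Write the
outcomes as $(-1)^{\xi_i}$ with $\xi_i\in\{0,1\}$, and put
$L_i=1-\tr\sigma_i^2$. For $|A|\le k$,
\[
\E\prod_{i\in A}(-1)^{\xi_i}=\tr\rho_A^2=\prod_{i\in A}(1-L_i).
\]
So any $k$ of the bits $\xi_i$ are independent, and $\E\xi_i=L_i/2$. The
operator $F_1\cdots F_N$ fixes $\ket{\Psi}\otimes\ket{\Psi}$, so
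$\xi=\sum_i\xi_i$ is always even. In particular $\binom{\xi/2}{j}\ge0$ for
all $j$.

This binomial coefficient is a polynomial of degree $j$ in the bits. For
$j\le k$ its mean may therefore be computed as if all the bits were
independent. Let $u=(\sqrt{1+4s}-1)/2$, so that $s=u(1+u)$, and let $[s^j]$
denote the coefficient of $s^j$. From
$\sum_j\binom{\xi/2}{j}(4s)^j=(1+2u)^\xi$ we obtain, for $1\le j\le k$,
\begin{equation}\label{emoment}
0\le4^j\,\E\binom{\xi/2}{j}=[s^j]\prod_{i=1}^N(1+L_iu)
=\sum_{n=0}^N\alpha_n\,c(n,j).
\end{equation}
Here $c(n,j)=[s^j](1+Lu)^n$, and $\alpha_n$ is the probability of $n$
successes in $N$ independent trials with success probabilities $L_i/L$. The
last equality follows from $1+L_iu=(1-L_i/L)+(L_i/L)(1+Lu)$. Note that
$c(0,j)=0$, and that $\ket{\Psi}$ is product exactly when $\alpha_0=1$.

Lagrange inversion, followed by the substitution $u=-v/(1+Lv)$, gives
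\begin{align}
c(n,j)&=\frac{nL}{j}\,\res_{u=0}\frac{(1+Lu)^{n-1}}{u^j(1+u)^j}
=(-1)^{j-1}\,\frac{nL}{j}\,[v^{j-1}]f_{n,j}(v),\label{elagrange}\\
f_{n,j}(v)&=(1+Lv)^{2j-n-1}\bigl(1-(1-L)v\bigr)^{-j}.\nonumber
\end{align}
All the Taylor coefficients of $f_{n,j}$ are positive when $j(1+L)>(n+1)L$.
To see this put $m=n+1-2j$. If $m\le0$, the assertion is evident. If $m>0$,
then
\[
\ln f_{n,j}(v)=\sum_{r\ge1}\bigl(j(1-L)^r+m(-L)^r\bigr)\frac{v^r}{r}.
\]
Every coefficient of this series is positive, because $j(1-L)>mL$ and
$1-L\ge L$. The same then holds for its exponential.

Under the hypotheses of (a) we thus have $c(n,k)<0$ for $1\le n\le N$. By
\eqref{emoment}, $\alpha_0=1$, which proves (a).

For qubits take $L=\frac12$. Part (a) then applies to the even number
$h=2\lfloor N/6\rfloor+2$ provided that $3h>N+1$, that is, unless
$N\equiv5\pmod6$. In the remaining case $N=3h-1$, and the state is
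$(h+1)$-independent. We still have $c(n,h)<0$ for $1\le n<N$. Also
$c(N,h)=0$, since $f_{N,h}(v)=(1-v^2/4)^{-h}$ is an even function. So
\eqref{emoment} with $j=h$ gives $\alpha_n=0$ for $1\le n<N$, and
$\E\binom{\xi/2}{h}=0$. Hence $\xi/2<h$ with certainty, and \eqref{emoment}
with $j=h+1$ reads $0=\alpha_N\,c(N,h+1)$. But $h+1$ is odd and
$3(h+1)>N+1$, so $c(N,h+1)>0$ by \eqref{elagrange}. Again $\alpha_0=1$.

For optimality, use the stabiliser codes $[[n,0,\delta]]$ tabulated in
\cite{crss}. They give $(\delta-1)$-uniform pure states of $n$ qubits for
\begin{align*}
(n,\delta)={}&(2,2),\ (5,3),\ (6,4),\ (11,5),\ (12,6),\\
&(17,7),\ (18,8),\ (28,10),\ (29,11),\ (30,12).
\end{align*}
Appending qubits in the state $\ket{0}$ preserves both entanglement and
$(\delta-1)$-independence. This covers all the stated values of $N$. \qed

\bigskip

One may next prescribe the marginals. For a density matrix $\sigma$ of rank
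$d\ge2$, let $K(N,\sigma)$ be the largest $k$ such that some pure state of
$N$ parties has every $k$-party marginal exactly equal to
$\sigma^{\otimes k}$. For $\sigma=I/d$ this number is known to grow linearly
in $N$ \cite{feng}. In general it is governed by the quantity
\begin{equation}\label{etheta}
\theta=\min\left\{1-\tr\sigma^2,\ \frac{S(\sigma)}{\ln d}\right\}.
\end{equation}

\paragraph{Statement 3.}
{\em
For every $N$ and every mixed state $\sigma$,
\[
\max\left\{1,\left\lfloor\frac{N\theta}{3000}\right\rfloor\right\}
\le K(N,\sigma)\le1+(N+1)\theta .
\]
In particular, $K(N,\sigma)$ is within a universal constant factor of
$1+N\theta$.
}

\medskip

The lower bound will come from a $k$-wise independent distribution supported
on a classical code of distance greater than $k$. This is a weighted form of
the construction from orthogonal arrays in \cite{goyeneche}. The following
lemma turns approximate independence into exact independence without
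enlarging the support. For related corrections in total variation distance
see \cite{agm,rubinfeld}, and for independent distributions supported on
random sets see \cite{austrin}.

\paragraph{Lemma.}
{\em
Let $\pi$ be a product distribution with full support on a product of $n$
finite sets. Let $2t\le n$ and $M\ge\sum_{j\le t}2^j\binom nj$. Suppose that
a function $w\ge0$ satisfies
\begin{equation}\label{ealmost}
\bigl|\E_\pi[w\mid x_U=a]-1\bigr|\le\frac1{2M^2}
\end{equation}
for every set $U$ of $2t$ coordinates and every value $a$. Then there is a
probability distribution $\nu\le2w\pi$ with the same marginals as $\pi$ on
all sets of $t$ coordinates.
}

\medskip

{\itshape Proof.} Let $E_T$ be the conditional expectation under $\pi$ given
$x_T$. By averaging, \eqref{ealmost} also holds for $|U|<2t$. Let
$\mathcal{V}$ be the span of the real functions that depend on at most $t$
coordinates. By the Hoeffding decomposition, the orthogonal projector onto
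$\mathcal{V}$ in $L^2(\pi)$ is
\[
\Pi=\sum_{|A|\le t}\ \sum_{T\subseteq A}(-1)^{|A|-|T|}E_T ,
\]
a signed sum of at most $M$ conditional expectations. For $g\in\mathcal{V}$
put $Bg=\Pi((w-1)g)$. Since $g=\Pi g$, the function $Bg$ is a signed sum of
at most $M^2$ terms of the form
\[
E_T\bigl[(w-1)\,E_{T'}g\bigr]=E_T\bigl[(E_{T\cup T'}w-1)\,E_{T'}g\bigr].
\]
So $\|Bg\|_\infty\le\frac12\|g\|_\infty$. Now take
$g=\sum_{j\ge0}(-B)^j1\in\mathcal{V}$. Then $0\le g\le2$ and
$\Pi(wg)=g+Bg=1$. Hence the nonnegative measure $\nu=gw\pi$ gives every
function in $\mathcal{V}$ the same integral as $\pi$ does. \qed

\medskip

{\itshape Proof of Statement 3.} Write $S=S(\sigma)$ and $L=1-\tr\sigma^2$.

For the upper bound, take a pure state that attains $k=K(N,\sigma)$. Apply
$(d\sigma)^{-1/2}$ to each party in a set $A$ of size $k-1$. The result is a
unit vector whose marginal on $A\cup\{j\}$ is
$(I/d)^{\otimes(k-1)}\otimes\sigma$ for every $j\notin A$. In this new pure
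state $A$ and its complement have equal entropies, so
$(k-1)\ln d\le(N-k+1)S$. Since $S\le\ln d$,
\[
k-1\le\frac{NS}{S+\ln d}\le N\min\left\{\frac S{\ln d},\frac12\right\}.
\]
This suffices if $L>\frac12$. If $L\le\frac12$, apply Statement~2(a) to
whichever of $k$ and $k-1$ is even, to obtain also $k-1\le(N+1)L$.

For the lower bound, let $\sigma=\sum_{a=1}^d\lambda_a\ket{a}\bra{a}$. The
vector $\sum_a\sqrt{\lambda_a}\ket{a,\ldots,a}$ shows that
$K(N,\sigma)\ge1$. So put $k=\lfloor N\theta/3000\rfloor$ and assume
$k\ge1$. Then
\begin{equation}\label{erange}
3000k\le N\theta<6000k .
\end{equation}
Let $\pi(x)=\prod_i\lambda_{x_i}$ for words $x\in\{1,\ldots,d\}^N$, and put
$\ell=\ln(ed/\theta)$. As $\theta<1$, we have $\ell>\ln(2e)>1.69$.

\smallskip

{\itshape Step 1: the information in one letter.} Put
$\varepsilon=1-\max_a\lambda_a$, so that $\varepsilon\le L\le2\varepsilon$.
After one largest eigenvalue is removed, the others sum to $\varepsilon$.
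Hence $S\ge\varepsilon\ln(1/\varepsilon)\ge\frac12L\ln(1/L)$. Also $S\ge L$,
because $\ln(1/\lambda)\ge1-\lambda$. The function $y\ln(e/y)$ increases on
$(0,1]$, so
\[
\theta\ell\le\theta\ln d+L\ln(e/L)\le4S .
\]
Define $Y(a)=\min\{1,\ell^{-1}\ln(1/\lambda_a)\}$. The inequality
$\lambda(\ln(1/\lambda)-\ell)\le e^{-\ell-1}$ holds for all $\lambda>0$, and
it gives
\[
\sum_a\lambda_aY(a)\ge\frac{S-de^{-\ell-1}}{\ell}
\ge\frac\theta4-\frac{\theta}{e^2\ell}\ge\frac\theta6 .
\]
Since $e^{-y}\le1-(1-e^{-1})y$ on $[0,1]$, it follows that
\begin{equation}\label{emgf}
\sum_a\lambda_ae^{-Y(a)}\le e^{-\theta/10}.
\end{equation}

\smallskip

{\itshape Step 2: removing the most probable words.} Call $x$ good if
$\sum_iY(x_i)\ge75k$. Condition $\pi$ on any values of at most $N/2$
letters. By \eqref{erange}, \eqref{emgf} and Markov's inequality, the
conditional probability that $x$ is not good is at most
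$e^{75k}e^{-N\theta/20}\le e^{-75k}$.

Split the $N$ positions into $16k$ nonempty blocks, each of size at most
$\lceil N/(16k)\rceil\le N/(8k)$. Any $4k$ blocks contain at most $N/2$
positions. Apply the Lemma with the blocks as coordinates, with $t=2k$ and
$M=3^{16k}$, and with $w$ the indicator of the good words. This is allowed
because $2M^2<e^{75k}$. We obtain a distribution $\mu\le2\pi$, supported on
good words, whose marginal on every set $U$ of $2k$ positions is $\pi_U$.
Now $\lambda_a\le e^{-\ell Y(a)}$ and $Y\le1$, so every $x$ in the support
of $\mu$ satisfies
\begin{equation}\label{eatoms}
\frac{\mu(x)}{\pi_U(x_U)}\le2\prod_{i\notin U}\lambda_{x_i}\le2e^{-73k\ell}.
\end{equation}

\smallskip

{\itshape Step 3: passing to a code.} Choose a power of two $q$ with
$d\le q<2d$, and regard the letters as distinct elements of $\F_q$. Put
$Q=(2eNq/k)^k$. By \eqref{erange},
\[
Q\le(24000\,e^{\ell})^k\le e^{8k\ell}.
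\]
Choose $r$ with $Q\le q^r<qQ$; then $q^r\le Q^2$. Draw a matrix
$\Gamma\in\F_q^{r\times N}$ and a vector $z\in\F_q^r$ uniformly and
independently. Let $C$ be the set of words with $\Gamma x=z$. The events
$x\in C$ have probability $q^{-r}$ and are pairwise independent.

There are at most $\binom Nkq^k\le Q/2$ nonzero vectors in $\F_q^N$ of
weight at most $k$. Each lies in the kernel of $\Gamma$ with probability
$q^{-r}$. So, with probability at least $\frac12$, any two distinct words of
$C$ differ in more than $k$ positions.

Put $w(x)=q^r\,1_C(x)\,\mu(x)/\pi(x)$. For $|U|=2k$, the random variable
\[
\E_\pi[w\mid x_U=a]=q^r\sum_{x:\,x_U=a}\frac{\mu(x)}{\pi_U(a)}\,1_C(x)
\]
has mean $1$, since $\mu_U=\pi_U$. By pairwise independence and
\eqref{eatoms}, its variance is at most $2Q^2e^{-73k\ell}$. The number of
pairs $(U,a)$ is $\binom N{2k}d^{2k}\le Q^2$. By Chebyshev's inequality,
the probability that \eqref{ealmost} with $M=Q$ fails for some pair is at
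most
\[
Q^2\cdot4Q^4\cdot2Q^2e^{-73k\ell}\le8e^{-9k\ell}<\tfrac12 .
\]
Hence some choice of $\Gamma$ and $z$ gives both the distance property and
\eqref{ealmost}.

Since $\sum_{j\le k}2^j\binom Nj\le(2eN/k)^k\le Q$, the Lemma applies again,
now with single positions as coordinates and $t=k$. It yields a distribution
$\nu$ supported on $C$ with $\nu_A=\pi_A$ for all $|A|=k$. Finally, put
\[
\ket{\Psi}=\sum_{x\in C}\sqrt{\nu(x)}\,\ket{x_1,\ldots,x_N}.
\]
If $|A|=k$, two distinct words of $C$ differ somewhere outside $A$. So the
marginal of $\ket{\Psi}$ on $A$ is diagonal, with diagonal $\pi_A$. That is,
it equals $\sigma^{\otimes k}$. \qed

\paragraph{Concluding remarks.} Borromean correlations require a rank that
is exponential in the number of parties. For odd $N\ge5$ no quantum state,
in any dimension, has smaller rank than the classical parity state. For even
$N$ the rank can be halved, and this is achieved only by optimal
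error-detecting codes.

Neither term in \eqref{etheta} can be dropped. For a qubit with eigenvalues
$1-\varepsilon$ and $\varepsilon\to0$, the first term is smaller than the
second by a factor of order $\ln(1/\varepsilon)$. In the other direction,
let $d$ be large and $\eta=1/\ln d$. Give two levels the weight $(1-\eta)/2$
each, and spread the weight $\eta$ evenly over the remaining levels. Then
the first term tends to $\frac12$, while the second is of order $1/\ln d$.

The constant $3000$ has not been optimised. The threshold in Statement~2(b)
is not claimed to be sharp for large $N$; for $k$-uniform qubit states an
asymptotic slope below $\frac13$ is known \cite{asymptotic}. Whether
arbitrary one-qubit marginals allow a larger asymptotic slope than maximally
mixed ones is left open.

\end{document}
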